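\documentclass[reqno]{amsart}

\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Spin}{\operatorname{Spin}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{A Short Proof of Homological Stability for Orthogonal and Spin Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the homological stability theorem of Schlichting and Sood for the groups $O_{n,n}$, $SO_{n,n}$, $EO_{n,n}$ and $\Spin_{n,n}$ over a commutative local ring with infinite residue field in which $2$ is a unit. All four cases follow from one induction, which uses isotropic vectors in general position and applies to every non-degenerate form.
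\end{abstract}

\maketitle

\section{Introduction}

In this paper, we reprove the homological stability results of Schlichting and Sood \cite{SS} for orthogonal and spin groups, with the same hypotheses and the same range. Throughout, $R$ is a commutative local ring with infinite residue field $\kappa$, and $2\in R^*$.

Recall that the \emph{hyperbolic plane} $\HH$ is the free $R$-module on $e,f$ with the symmetric bilinear form $\langle e,e\rangle=\langle f,f\rangle=0$, $\langle e,f\rangle=1$. The isometry group of $\HH^n$ is denoted by $O_{n,n}(R)$, its subgroup of determinant $1$ by $SO_{n,n}(R)$, and the spin group of $\HH^n$ by $\Spin_{n,n}(R)$. As in \cite{SS}, the elementary orthogonal group $EO_{n,n}(R)$ is the image of $\Spin_{n,n}(R)$ in $SO_{n,n}(R)$; see Appendix \ref{app}. Adding a hyperbolic plane embeds each of these groups in the next group of its family.

Stability for these groups relates their homology to Hermitian $K$-theory, and it has a long history. Over local rings with infinite residue field, Mirzaii \cite{Mir} obtained a range for $O_{n,n}$ which is one degree smaller than the range below. Over fields, there are results of Essert \cite{Ess}, which include $SO_{n,n}$, and of Sprehn and Wahl \cite{SW}. Randal-Williams and Wahl \cite{RWW} treated $EO_{n,n}$ over more general rings, with a range of slope $1/3$. The theorem that we prove is the following.

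\begin{theorem}[Schlichting--Sood]\label{thm:main}
Let $G_n$ denote one of the families $O_{n,n}(R)$, $SO_{n,n}(R)$, $EO_{n,n}(R)$, $\Spin_{n,n}(R)$. Then the stabilisation map
\[
H_k(G_n;\Z)\longrightarrow H_k(G_{n+1};\Z)
\]
is bijective for $k\le n-1$ and surjective for $k\le n$.
\end{theorem}

We deduce it from a more general statement, which is better suited to induction. A \emph{quadratic space} is a free $R$-module $V$ of finite rank with a symmetric bilinear form whose Gram matrix is invertible. We write $O(V)$ for its isometry group, and say that $V$ has \emph{index at least $n$} if $V\cong\HH^n\perp V_0$ for some $V_0$. A module over a group is \emph{square-trivial} if the square of every group element acts as the identity.

\begin{theorem}\label{thm:general}
Let $V$ be a quadratic space of index at least $n$, and let $M$ be a square-trivial $O(V\perp\HH)$-module. Then
\[
H_k(O(V\perp\HH),O(V);M)=0\qquad\text{for all }k\le n.
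\]
\end{theorem}

For fields and $M=\Z$, this is contained in the main theorem of \cite{SW}.

The proof in \cite{SS} uses the complex of totally isotropic unimodular sequences. It establishes acyclicity with the help of a general position result of Mirzaii, constructs an action of $R^*$ on the resulting spectral sequence, localises at certain elements of $\Z[R^*]$, computes $d^1$, and shows that the higher differentials vanish. The spectral sequence analysis is carried out separately for $O_{n,n}$, $SO_{n,n}$ and $EO_{n,n}$.

We use instead sequences of isotropic vectors which are \emph{pairwise non-orthogonal} and otherwise generic. Since the conditions on such a sequence are open, every cycle in the relevant range is coned off by a single vector. The stabiliser of a sequence of length $p\ge2$ is itself an orthogonal group, with no unipotent part. Most importantly, such a sequence fits inside $\HH^{p-1}$, whereas a totally isotropic one needs $\HH^p$. This saving of one hyperbolic plane makes all the relevant terms in columns $p\ge 2$ of the relative spectral sequence vanish by induction. What remains is the stabiliser of one isotropic vector, which we handle directly. No localisation and no analysis of higher differentials is needed.

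Several ingredients come from earlier work. Our complex is an orthogonal counterpart of the complex of non-degenerate unimodular sequences introduced for symplectic groups by Schlichting and Sarwar \cite{SSa} and used in \cite{Sch22}. Configurations of unit vectors were used for Euclidean orthogonal groups by Sah \cite{Sah} and Cathelineau \cite{Cat}. Working with relative homology, and finishing with a conjugation, follows Quillen's method as presented in \cite{SW}. The alternating sum in Lemma \ref{lem:sum} is Schlichting's \cite{Sch17}, and builds on the work of Nesterenko and Suslin \cite{NS}. Its version for polynomials, and its use to pass from units to the scalar $0$, appear in \cite[Section 4]{Sch22}; we prove the identity we need at the level of chains. Reaching $SO_{n,n}$ and $EO_{n,n}$ through twisted coefficients is the method of abelian coefficients of \cite{RWW}.

Besides standard homological algebra, the proof relies only on Witt's cancellation theorem and on the classical facts about the spinor norm stated in Appendix \ref{app}.

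\section{The complex of generic isotropic sequences}

For a quadratic space $V$, put $Q(x)=\frac12\langle x,x\rangle$. A vector $x$ is \emph{isotropic} if $Q(x)=0$, and \emph{unimodular} if its image in $V\otimes_R\kappa$ is non-zero. If $V=\HH\perp W$, then the isotropic vectors $x$ with $\langle x,e\rangle=1$ are exactly the vectors
\begin{equation}\label{eq:v}
v(w)=f+w-Q(w)e,\qquad w\in W.
\end{equation}

\subsection{The chain complex}

\begin{definition}
For $p\ge0$, let $X_p(V)$ be the set of sequences $(v_1,\dots,v_p)$ of unimodular isotropic vectors in $V$ such that every subsequence of length at least $2$ has invertible Gram matrix. Let $C_*(V)$ be the complex of $O(V)$-modules with $C_p(V)=\Z[X_p(V)]$ and
\[
d(v_1,\dots,v_p)=\sum_{i=1}^p(-1)^{i+1}(v_1,\dots,\hat v_i,\dots,v_p).
\]
In particular, $C_0(V)=\Z$ is generated by the empty sequence.
\end{definition}

\subsection{Acyclicity}

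\begin{lemma}\label{lem:quadric}
Let $V=\HH\perp W$ be a quadratic space over $\kappa$ with $W\ne0$. If a quadratic form $F$ on $V$ is not a scalar multiple of $Q$, then $F(v(w))$ is a non-zero polynomial in $w\in W$.
\end{lemma}

\begin{proof}
Put $b(x,y)=F(x+y)-F(x)-F(y)$. As $Q(v(w))=0$, we may subtract a multiple of $Q$ from $F$ and assume that $b(e,f)=0$. Then
\[
F(v(w))=F(f)+b(f,w)+F(w)-Q(w)\,b(e,w)+Q(w)^2F(e).
\]
The five terms are homogeneous in $w$ of degrees $0,1,2,3,4$. If their sum is zero, then each is zero. Since $Q|_W$ is a non-zero polynomial, this forces $F=0$, contrary to the hypothesis.
\end{proof}

\begin{proposition}\label{prop:acyclic}
If $V$ has index at least $n$, then $H_p(C_*(V))=0$ for $p\le n-1$.
\end{proposition}

\begin{proof}
We may assume $n\ge1$ and write $V=\HH\perp W$. The case $p=0$ holds because $e\in X_1(V)$. Let $1\le p\le n-1$, so that $W\neq0$, and let $z\in C_p(V)$ be a cycle.

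Let $\tau=(v_1,\dots,v_r)$ be a non-empty subsequence of one of the sequences occurring in $z$, and let $A$ be its Gram matrix. For $x\in V$, let $u(x)$ be the column with entries $\langle x,v_i\rangle$. If $x$ is isotropic, then the Gram determinant of $(x,\tau)$ is
\[
F_\tau(x):=\det\begin{pmatrix}0&{}^tu(x)\\ u(x)&A\end{pmatrix}=-\,{}^tu(x)\adj(A)\,u(x).
\]
The symmetric matrix $\adj(A)$ is invertible: for $r\ge2$ because $A$ is, and for $r=1$ because $\adj(A)=(1)$. Moreover, the $v_i$ are linearly independent over $\kappa$. Hence $F_\tau$ reduces to a quadratic form of rank $r$ on $V\otimes_R\kappa$. As $0<r<\rank V$, this form is not a multiple of $Q$.

By Lemma \ref{lem:quadric}, the product of the finitely many polynomials $F_\tau(v(w))$ is non-zero over $\kappa$. Since $\kappa$ is infinite, there is $w\in W$ for which all the $F_\tau(v(w))$ are units. For $v=v(w)$, putting $v$ in front of each sequence in $z$ therefore gives a chain $(v,z)\in C_{p+1}(V)$, and $d(v,z)=z-(v,dz)=z$.
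\end{proof}

\section{Homological stability for $O(V)$}

In this section, $V$ is a quadratic space of index at least $n\ge1$. We fix a decomposition $V=\HH\perp W$, take a second hyperbolic plane $\HH'$ with basis $e',f'$, and put
\[
V'=V\perp\HH',\qquad W'=W\perp\HH',\qquad G=O(V)\subset G'=O(V').
\]
The orthogonal group of an orthogonal summand is always embedded by acting as the identity on the complement. We also fix a square-trivial $G'$-module $M$.

We write $B_*(\Gamma;M)$ for the bar complex of a group $\Gamma$. For $\Gamma\subset\Gamma'$, the relative homology $H_*(\Gamma',\Gamma;M)$ is the homology of $B_*(\Gamma';M)/B_*(\Gamma;M)$. An element $g\in\Gamma'$ which normalises $\Gamma$ acts on the long exact sequence of the pair, by conjugation on the groups and by multiplication on $M$. It acts trivially on $H_*(\Gamma';M)$ \cite[III.8]{Bro}. If $g\in\Gamma$, then it also acts trivially on $H_*(\Gamma',\Gamma;M)$, because the usual chain homotopy preserves $B_*(\Gamma;M)$.

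\subsection{Orbits of the group action}

Witt's cancellation theorem \cite[Chapter I, Theorem 4.4]{MH} says that $S\perp U_1\cong S\perp U_2$ implies $U_1\cong U_2$ for quadratic spaces over a local ring with $2$ invertible. Consequently, two sequences in a quadratic space with the same invertible Gram matrix lie in the same orbit of its orthogonal group.

We also recall that $T\perp(-T)\cong\HH^{\rank T}$ for every quadratic space $T$, where $-T$ is $T$ with the form negated. Indeed, if $(t_i)$ and $(t_i^*)$ are dual bases of $T$, then the vectors $(t_i,t_i)$ and $\frac12(t_i^*,-t_i^*)$ form a hyperbolic basis.

\begin{lemma}\label{lem:orbits}
For $0\le p\le n+1$, the map $G\backslash X_p(V)\to G'\backslash X_p(V')$ is bijective. Moreover:
\begin{enumerate}
\item For $p=0,1$ there is just one orbit.
\item For $2\le p\le n+1$ and $\sigma\in X_p(V)$, the orthogonal complement $U_\sigma$ of $\sigma$ in $V$ has index at least $n+1-p$. The stabilisers of $\sigma$ in $G$ and $G'$ are $O(U_\sigma)$ and $O(U_\sigma\perp\HH')$.
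\end{enumerate}
\end{lemma}

\begin{proof}
The case $p=0$ is trivial. If $x$ is unimodular and isotropic, choose $y$ with $\langle x,y\rangle=1$. Then $(x,y-Q(y)x)$ has the same Gram matrix as $(e,f)$, so $x$ lies in the orbit of $e$. This settles $p=1$.

Let $2\le p\le n+1$. Orbits on both sides are determined by Gram matrices, which gives injectivity. Let $S$ be the span of a sequence in $X_p(V')$. Its first two vectors span a hyperbolic plane, so $S\cong\HH\perp T$ with $\rank T=p-2$. Thus $S\perp(-T)\cong\HH^{p-1}$, and
\[
V\cong\HH^n\perp V_0\cong S\perp\big((-T)\perp\HH^{n+1-p}\perp V_0\big).
\]
So $V$ contains a sequence with the same Gram matrix whose complement has index at least $n+1-p$. This proves surjectivity and, by Witt's theorem, the bound on the index of $U_\sigma$. Finally, an isometry fixes $\sigma$ if and only if it is the identity on the span of $\sigma$, which is an orthogonal summand.
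\end{proof}

\subsection{The stabiliser of an isotropic vector}

Let $P\subset G$ and $P'\subset G'$ be the stabilisers of $e$. For $w\in W'$, the Eichler transformation $\rho_w\in P'$ is given by
\[
\rho_w(e)=e,\qquad \rho_w(f)=f+w-Q(w)e,\qquad \rho_w(x)=x-\langle x,w\rangle e\quad(x\in W').
\]
We have $\rho_w\rho_{w'}=\rho_{w+w'}$ and $g\rho_wg^{-1}=\rho_{gw}$ for $g\in O(W')$. If $g\in P'$, then by \eqref{eq:v} there is a unique $w\in W'$ with $g(f)=\rho_w(f)$, that is, with $\rho_w^{-1}g\in O(W')$. The same applies to $P$, so
\[
P=W\rtimes O(W)\ \subset\ P'=W'\rtimes O(W').
\]
Each $\rho_w=\rho_{w/2}^2$ acts trivially on $M$. Hence, for every $t\in R$, the endomorphism $\delta_t(w,g)=(tw,g)$ of the pair $(P',P)$ induces, together with the identity of $M$, an endomorphism of $H_*(P',P;M)$.

\begin{lemma}\label{lem:sum}
Let $m>2k$ and $a_1,\dots,a_m\in R$. For $I\subset\{1,\dots,m\}$, put $a_I=\sum_{i\in I}a_i$. Then
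\[
\sum_{I\subset\{1,\dots,m\}}(-1)^{|I|}\,(\delta_{a_I^2})_*=0\qquad\text{on }H_k(P',P;M).
\]
\end{lemma}

\begin{proof}
Put $J=\{1,\dots,m\}^2$, $\tilde P=W^J\rtimes O(W)$ and $\tilde P'=(W')^J\rtimes O(W')$. Then $\delta_{a_I^2}$ is the composite
\[
(P',P)\xrightarrow{\ \Delta\ }(\tilde P',\tilde P)\xrightarrow{\ \pi_I\ }(\tilde P',\tilde P)\xrightarrow{\ \Sigma\ }(P',P),
\]
where $\Delta(w)=(a_ia_jw)_{(i,j)\in J}$, the map $\pi_I$ replaces the coordinates outside $I\times I$ by $0$, and $\Sigma$ adds up the coordinates. All three maps are the identity on $O(W')$. Since $\Delta$ and $\Sigma$ do not depend on $I$, it suffices to show that $\sum_I(-1)^{|I|}(\pi_I)_*=0$ on $H_k(\tilde P',\tilde P;M)$.

For a group $\Gamma$ acting on an abelian group $N$, the space $E\Gamma\times_\Gamma BN$ is a functorial model of $B(N\rtimes\Gamma)$. Here $BN$ is the realisation of the nerve of $N$; it has a single vertex, and $\Gamma$ permutes its cells. So we may compute $H_k(\tilde P',\tilde P;M)$ from the cellular chains, with local coefficients $M$, of the CW pair
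\[
\Big(EO(W')\times_{O(W')}(BW')^J,\ \ EO(W)\times_{O(W)}(BW)^J\Big),
\]
using the product cell structure. On this pair, $\pi_I$ collapses each factor $BW'$ indexed outside $I\times I$ to its vertex.

Consider a $k$-cell $\epsilon\times\prod_{(i,j)\in J}\epsilon_{ij}$. At most $k$ of the cells $\epsilon_{ij}$ have positive dimension. Let $S\subset\{1,\dots,m\}$ be the set of indices occurring in their labels $(i,j)$, so that $|S|\le2k<m$. If $S\subset I$, then $\pi_I$ is the identity on our cell. Otherwise $\pi_I$ maps it into the $(k-1)$-skeleton, and hence to zero in the cellular chain complex. Since $S$ is a proper subset, $\sum_{I\supset S}(-1)^{|I|}=0$. Thus the alternating sum already vanishes on $k$-chains.
\end{proof}

\begin{lemma}\label{lem:swap}
The map $H_k(O(W'),O(W);M)\to H_k(G',G;M)$ is zero for all $k$.
\end{lemma}

\begin{proof}
Embed $K=SL_2(R)$ in $G'$ by letting $g$ act as $g$ on $Re\oplus Re'$, as ${}^tg^{-1}$ on $Rf\oplus Rf'$, and as the identity on $W$. The group $K$ is perfect. Indeed, it is generated by elementary matrices as $R$ is local, and each of these is a commutator of an elementary matrix with $\operatorname{diag}(a,a^{-1})$, where $a$ and $a^2-1$ are units. The action of $G'$ on $M$ factors through a group of exponent $2$, which is abelian. So $K$ acts trivially on $M$.

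As $K$ centralises $O(W)$, it acts on the exact sequence
\[
H_k(G';M)\longrightarrow L:=H_k(G',O(W);M)\longrightarrow H_{k-1}(O(W);M),
\]
and it acts trivially on both outer terms. Hence $(g-1)(h-1)=0$ on $L$ for all $g,h\in K$. It follows that the actions of $g$ and $h$ on $L$ commute. Being perfect, $K$ therefore acts trivially on $L$.

The map in question is the composite
\[
H_k(O(W'),O(W);M)\xrightarrow{\ \alpha\ }L\xrightarrow{\ \beta\ }H_k(G',G;M).
\]
The element $c=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\in K$ exchanges $\HH$ and $\HH'$, so $c\,O(W')c^{-1}=G$. Thus $\alpha=c_*\alpha$ factors through $H_k(G,O(W);M)$, whose image in $L$ is killed by $\beta$.
\end{proof}

\begin{proposition}\label{prop:zero}
The map $\iota_*\colon H_k(P',P;M)\to H_k(G',G;M)$ induced by inclusion is zero for all $k$.
\end{proposition}

\begin{proof}
For $t\in R^*$, let $D_t\in G$ send $e$ to $te$ and $f$ to $t^{-1}f$, and fix $W'$ pointwise. Conjugation by $D_t$ restricts to $\delta_t$ on $P'$. For $a\in R^*$, the element $D_{a^2}=D_a^2$ lies in $G$ and acts trivially on $M$. Therefore
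\[
\iota_*(\delta_{a^2})_*=\iota_*\qquad\text{for all }a\in R^*.
\]
Let $m=2k+1$. Since $\kappa$ is infinite, we can choose $a_1,\dots,a_m$ successively so that $a_I$ is a unit for every $I\ne\emptyset$. Lemma \ref{lem:sum} then gives
\[
0=\iota_*(\delta_0)_*+\sum_{I\neq\emptyset}(-1)^{|I|}\iota_*=\iota_*(\delta_0)_*-\iota_*.
\]
But $\delta_0$ is the retraction of $(P',P)$ onto $(O(W'),O(W))$, so $\iota_*(\delta_0)_*=0$ by Lemma \ref{lem:swap}.
\end{proof}

\subsection{The spectral sequence, and proof of homological stability}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We use induction on $n$, for all $V$ and $M$ at once. The case $n=0$ holds because a map of coinvariants $M_\Gamma\to M_{\Gamma'}$ is always surjective. Let $n\ge1$, keep the notation above, and consider the double complex
\[
B_q\big(G';C_p(V')\otimes M\big)\big/B_q\big(G;C_p(V)\otimes M\big),\qquad p,q\ge0.
\]
By Proposition \ref{prop:acyclic} and the universal coefficient theorem, $C_*(V')\otimes M$ is exact in degrees $\le n$, and $C_*(V)\otimes M$ is exact in degrees $\le n-1$. The same then holds for the total complexes of the numerator and the denominator, respectively. So the total complex of the quotient is exact in degrees $\le n$.

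Filtering by $p$, we obtain a spectral sequence with $E^\infty_{p,q}=0$ for $p+q\le n$. By Shapiro's lemma and the bijection on orbits in Lemma \ref{lem:orbits}, its first page is
\[
E^1_{p,q}\cong
\begin{cases}
H_q(G',G;M), & p=0,\\
H_q(P',P;M), & p=1,\\
\displaystyle\bigoplus_{\sigma\in G\backslash X_p(V)}H_q\big(O(U_\sigma\perp\HH'),O(U_\sigma);M\big), & 2\le p\le n+1.
\end{cases}
\]
In the last line, $U_\sigma$ has index at least $n+1-p$, and $n+1-p<n$. The induction hypothesis therefore gives
\begin{equation}\label{eq:vanish}
E^1_{p,q}=0\qquad\text{for }p\ge2\text{ and }p+q\le n+1.
\end{equation}

Let $k\le n$. The differentials arriving in position $(0,k)$ are $d^r\colon E^r_{r,k+1-r}\to E^r_{0,k}$. For $r\ge2$, the source is zero by \eqref{eq:vanish}. For $r=1$, the differential is $\iota_*$, which is zero by Proposition \ref{prop:zero}. Hence
\[
H_k(G',G;M)=E^1_{0,k}=E^\infty_{0,k}=0.\qedhere
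\]
\end{proof}

\section{Homological stability for $O_{n,n}$, $SO_{n,n}$, $EO_{n,n}$ and $\Spin_{n,n}$}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By the long exact sequence of a pair, it suffices to prove that $H_k(G_{n+1},G_n;\Z)=0$ for $k\le n$. This is trivial for $n=0$, so let $n\ge1$. For $O_{n,n}$, it is Theorem \ref{thm:general} with $V=\HH^n$ and $M=\Z$.

By Appendix \ref{app}, the groups $SO_{n,n}$ and $EO_{n,n}$ are the kernels of surjections $O_{n,n}\to\Lambda$ which are compatible with stabilisation, where $\Lambda=\{\pm1\}$ and $\Lambda=\{\pm1\}\times R^*/R^{*2}$, respectively. In both cases $\Z[\Lambda]$ is a square-trivial $O_{n+1,n+1}$-module. Shapiro's lemma and Theorem \ref{thm:general} give
\[
H_k(G_{n+1},G_n;\Z)\cong H_k(O_{n+1,n+1},O_{n,n};\Z[\Lambda])=0\qquad\text{for }k\le n.
\]

The last step is the same as in \cite{SS}. The central extensions \eqref{eq:spin} have a relative Hochschild--Serre spectral sequence
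\[
E^2_{p,q}=H_p\big(EO_{n+1,n+1},EO_{n,n};H_q(\{\pm1\};\Z)\big)\Longrightarrow H_{p+q}(\Spin_{n+1,n+1},\Spin_{n,n};\Z).
\]
The coefficients carry the trivial action, so $E^2_{p,q}=0$ for $p\le n$ by the case of $EO_{n,n}$ and the universal coefficient theorem. Hence the abutment vanishes in degrees $\le n$.
\end{proof}

\appendix

\section{The spinor norm}\label{app}

We use the following classical facts, which hold for $n\ge1$ over any commutative local ring with $2$ invertible. See \cite[Chapter 7]{HO}; an account is also given in the appendix of \cite{SS}.

There is a homomorphism $\theta\colon O_{n,n}(R)\to R^*/R^{*2}$, the \emph{spinor norm}, which sends the reflection in a vector $x$ with $Q(x)\in R^*$ to the class of $Q(x)$. The image $EO_{n,n}(R)$ of the spin group is the kernel of $\theta$ on $SO_{n,n}(R)$, and there is a central extension
\begin{equation}\label{eq:spin}
1\longrightarrow\{\pm1\}\longrightarrow\Spin_{n,n}(R)\longrightarrow EO_{n,n}(R)\longrightarrow1.
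\end{equation}
Both $\theta$ and \eqref{eq:spin} are compatible with stabilisation. For $n\ge2$, the group $EO_{n,n}(R)$ agrees with the group generated by the elementary orthogonal matrices \cite[Theorem 9.2.8]{HO}. For $n=1$ it is $R^{*2}$, which is the convention of \cite{SS}.

Thus $EO_{n,n}(R)$ is the kernel of
\[
(\det,\theta)\colon O_{n,n}(R)\longrightarrow\{\pm1\}\times R^*/R^{*2}.
\]
This map is surjective, since for $a\in R^*$ it sends the reflection in $e+af$ to $(-1,a)$, and these elements generate the target.

\end{document}
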